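\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[Proper mappings vs. explicit peak functions]
{Proper holomorphic mappings vs. explicit peak functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for a function peaking at a chosen point of a finite
peak set. Together with a product over the fibers, it yields a short elementary
proof of the theorem of Kosi\'nski and Zwonek on the equivariance of peak points
for $A(D)$ under proper holomorphic mappings. A variant of the formula answers
their question on preimages of peak points for $A^k$.
\end{abstract}

\keywords{Peak points, peak sets, proper holomorphic mappings}
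\subjclass[2020]{Primary 32T40, Secondary 32H35}

\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof of the main result of
Kosi\'nski and Zwonek \cite{KZ}, which describes the behavior of peak points
under proper holomorphic mappings (the survey \cite{N} gives the background on
peak points). In \cite{KZ} the image of a peak point is handled by means of peak
functions on the symmetrized polydisc, built inductively from Costara's
description of that domain \cite{Cos}. The preimage is handled by Bishop's
$1/4$--$3/4$ method, that is, by an inductively chosen infinite series. We
replace each of these tools by one formula. First we solve a quadratic equation
to separate the points of a finite peak set (see Theorem~\ref{th:finite}). Then
we multiply over the fibers, as Bedford and Forn\ae ss \cite{BF} did for a
particular covering, and obtain the result of \cite{KZ} in full (see
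Theorem~\ref{th:main}). We rely only on the description of a proper mapping as a
branched covering and on Riemann's removable singularity theorem, which the
original proof needs as well. Finally we apply the first formula to a question
from \cite{KZ} on smooth peak functions (see Theorem~\ref{th:smooth}).

\section{Peak functions at points of a finite peak set}
Let $D\subset\C^n$ be a bounded domain and let
$A(D):=\mathcal O(D)\cap\mathcal C(\overline D)$. A function $\psi\in A(D)$
{\it peaks on} a set $E\subset\overline D$ if $\psi=1$ on $E$ and $|\psi|<1$ on
$\overline D\setminus E$. A point $a$ is a {\it peak point} for $A(D)$ if some
function in $A(D)$ peaks on $\{a\}$.

All roots are principal ones. They are holomorphic on $\C\setminus(-\infty,0]$
and extend continuously to the origin with value $0$.

The following result gives one of the two implications in the main theorem.

\begin{thm}\label{th:finite}
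Suppose that $\psi\in A(D)$ peaks on a finite set $E$, and let
$a\in E\cap\partial D$. Take a polynomial $p$ with $p(a)=1$ and $p=-1$ on
$E\setminus\{a\}$. Then for all large $C>0$ the function $\exp(-\sqrt v)$, where
\[
 v:=\sqrt{p^2+C(1-\psi)}-p,
\]
belongs to $A(D)$ and peaks at $a$.
\end{thm}

Such a polynomial exists because $E$ is finite. That $a$ is a peak point is
classical. It is deduced from Bishop's method in \cite[Lemma~3.5]{KZ}, also
starting from $\psi$ and a polynomial that singles out $a$. An abstract
counterpart, based on the general theory of peak sets, is
\cite[Proposition~2.6]{M}. Our contribution is the formula, which we have not
found in the literature. It is modeled on the familiar use of a square root to
correct an approximate idempotent.

\begin{proof}
The function $\re(1-\psi)$ vanishes on $E$ and is positive on the rest of
$\overline D$. The compact set $\{z\in\overline D:\re(p(z)^2)\le0\}$ misses $E$,
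so $\re(1-\psi)$ has a positive lower bound on it. Hence, for large $C$,
\begin{equation}\label{eq:pos}
 \re\bigl(p^2+C(1-\psi)\bigr)>0\quad\text{on }\overline D.
\end{equation}
Thus $s:=\sqrt{p^2+C(1-\psi)}$ belongs to $A(D)$, $\re s>0$ on $\overline D$,
and $s=1$ on $E$. The function $v=s-p$ vanishes at $a$, equals $2$ on
$E\setminus\{a\}$, and satisfies
\[
 2sv-v^2=s^2-p^2=C(1-\psi).
\]
At a point of $\overline D\setminus E$ the right-hand side has positive real
part. If $v$ were real and nonpositive at that point, the left-hand side would
have real part $2v\re s-v^2\le0$. Therefore $v$ omits $(-\infty,0]$ on
$\overline D\setminus\{a\}$. It follows that $\sqrt v$ belongs to $A(D)$,
vanishes at $a$, and has positive real part elsewhere on $\overline D$. So
$\exp(-\sqrt v)$ peaks at $a$.
\end{proof}

\section{Images and preimages of peak points}
We recall the standard description of a proper holomorphic mapping $F:U\to V$
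between domains in $\C^n$ (see \cite[\S15.1]{R} and \cite[\S\S4, 10]{Ch}). Its
critical values form a nowhere dense analytic set $S\subset V$. Over
$V\setminus S$ the mapping is a locally biholomorphic covering with a finite
number $m$ of sheets, called the {\it multiplicity} of $F$. For every $w\in V$
the fiber $F^{-1}(w)$, listed with local multiplicities, consists of $m$ points
$z_1(w),\ldots,z_m(w)$. This unordered list is continuous in $w$: if
$w_\nu\to w$ in $V$, then $z_j(w_\nu)\to z_j(w)$ for all $j$ after renumbering.

We can now prove the main result, which is \cite[Theorem~3.1]{KZ}.

\begin{thm}\label{th:main}
Let $F:D\to G$ be a proper holomorphic mapping of multiplicity $m$ between
bounded domains in $\C^n$. Assume that it has a proper holomorphic extension
$F:U\to V$, also of multiplicity $m$, where $U\supset\overline D$ and
$V\supset\overline G$. For $a\in\partial D$ the following are equivalent:
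\begin{enumerate}
\item[(i)] $a$ is a peak point for $A(D)$;
\item[(ii)] $F(a)$ is a peak point for $A(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Passing to components, we may assume that $U$ and $V$ are connected. By
continuity $F(\overline D)\subset\overline G$. Put $b:=F(a)$.

(ii)$\Rightarrow$(i). If $g\in A(G)$ peaks at $b$, then $g\circ F\in A(D)$ peaks
on the finite set $F^{-1}(b)\cap\overline D$, and Theorem~\ref{th:finite}
applies.

(i)$\Rightarrow$(ii). Let $S$ and $z_j(w)$ refer to the extension. Since the two
multiplicities agree, all the $z_j(w)$ lie in $D$ when $w\in G\setminus S$. By
continuity they lie in $\overline D$ when $w\in\overline G$. Given $f\in A(D)$
peaking at $a$, we may therefore define
\begin{equation}\label{eq:prod}
 h(w):=\prod_{j=1}^m\bigl(1-f(z_j(w))\bigr)^{1/m},\qquad w\in\overline G.
\end{equation}
The function $h$ is continuous on $\overline G$, because the list of the
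$z_j(w)$ is. It is holomorphic on $G\setminus S$, where the $z_j$ can locally be
chosen holomorphic. By Riemann's removable singularity theorem $h\in A(G)$.

One of the points $z_j(b)$ is $a$, so $h(b)=0$. If $w\ne b$, then no $z_j(w)$
equals $a$, so $\re(1-f(z_j(w)))>0$ for all $j$. Each of the $m$ factors in
\eqref{eq:prod} is then nonzero, with argument in
$(-\frac{\pi}{2m},\frac{\pi}{2m})$. Hence $\re h(w)>0$, and $\exp(-h)$ peaks at
$b$.
\end{proof}

\begin{rem}
Bedford and Forn\ae ss \cite{BF} push a function down along the mapping
$(z,w)\mapsto(z,w^{2k})$ by multiplying over the fibers and then taking a root
(see also \cite[\S4]{N}). Formula \eqref{eq:prod} is the same device for a
general covering. Taking the roots before multiplying removes any question
about the choice of a branch.
\end{rem}

\section{Some remarks on smooth peak functions}
For $k\in\mathbb N\cup\{\infty\}$ let $A^k(D)$ consist of the holomorphic
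functions on $D$ whose derivatives of order at most $k$ extend continuously to
$\overline D$. Let $A^\omega(D)$ consist of the functions holomorphic near
$\overline D$. Peak points for these algebras are defined as before.

Bishop's series need not converge in $A^k(D)$. Whether preimages of peak points
for $A^k(G)$ are peak points for $A^k(D)$ is left open in
\cite[Remark~3.7]{KZ}, where an approach through the $\bar\partial$-problem is
indicated for smooth domains. The function $v$ gives a positive answer with no
assumption on the boundary.

\begin{thm}\label{th:smooth}
Let $F:U\to V$ be a proper holomorphic mapping between domains in $\C^n$, and
let $D\Subset U$ and $G\Subset V$ be domains with $F(D)\subset G$. Let
$k\in\mathbb N\cup\{\infty,\omega\}$ and $a\in\partial D$. If $F(a)$ is a peak
point for $A^k(G)$, then $a$ is a peak point for $A^k(D)$.
\end{thm}

\begin{proof}
Let $g\in A^k(G)$ peak at $F(a)$. Then $\psi:=g\circ F\in A^k(D)$ peaks on the
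finite set $E:=F^{-1}(F(a))\cap\overline D$. Take $p$, $C$, $s$ and $v$ from the
proof of Theorem~\ref{th:finite}. By \eqref{eq:pos}, both $s$ and $v$ belong to
$A^k(D)$. It suffices to find $M>0$ such that
\begin{equation}\label{eq:smooth}
 \re\bigl(v^2+M(1-\psi)\bigr)>0\quad\text{on }\overline D\setminus\{a\},
\end{equation}
for then $\exp(-v^2-M(1-\psi))\in A^k(D)$ peaks at $a$.

The set $W:=\{z\in\overline D:|s(z)+p(z)|>1\}$ is open in $\overline D$, and
$W\cap E=\{a\}$. Since $v(s+p)=C(1-\psi)$ and $|\psi|\le1$, we have
\[
 |v|^2\le C^2|1-\psi|^2\le2C^2\re(1-\psi)\quad\text{on }W.
\]
So \eqref{eq:smooth} holds on $W\setminus\{a\}$ whenever $M>2C^2$. Next, the
compact set $\{z\in\overline D\setminus W:\re(v(z)^2)\le0\}$ misses $E$, because
$v=2$ on $E\setminus\{a\}$. Thus $\re(1-\psi)$ has a positive lower bound on it,
and \eqref{eq:smooth} holds on $\overline D\setminus W$ for large $M$.
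\end{proof}

\begin{thebibliography}{9}

\bibitem{BF} E.~Bedford and J.~E.~Forn\ae ss,
\emph{A construction of peak functions on weakly pseudoconvex domains},
Ann. of Math. (2) 107 (1978), 555--568.

\bibitem{Ch} E.~M.~Chirka, \emph{Complex Analytic Sets},
Kluwer, Dordrecht, 1989.

\bibitem{Cos} C.~Costara, \emph{On the spectral Nevanlinna--Pick problem},
Studia Math. 170 (2005), 23--55.

\bibitem{KZ} \L.~Kosi\'nski and W.~Zwonek,
\emph{Proper holomorphic mappings vs. peak points and Shilov boundary},
Ann. Polon. Math. 107 (2013), 97--108. Statements are numbered as in
arXiv:1110.2132.

\bibitem{M} S.~Morley, \emph{Extensions of uniform algebras},
arXiv:1706.06524.

\bibitem{N} A.~Noell, \emph{Peak points for pseudoconvex domains: a survey},
J. Geom. Anal. 18 (2008), 1058--1087; arXiv:0710.0868.

\bibitem{R} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$},
Springer, New York, 1980.

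\end{thebibliography}

\end{document}
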